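\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for $\mathrm{tG}$ and $\mathrm{rGL}$]{A short existence proof for the tetragonal and rhombohedral deformations of the gyroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Triply periodic minimal surfaces, gyroid, Lidinoid}
\subjclass[2020]{Primary 53A10}

\begin{abstract}
We give a short proof of Chen's theorem that the deformation families tG and rGL of the gyroid extend from saddle towers to Schwarz' tD and rPD surfaces. The two families are treated together. The period problem asks for one holomorphic function to be real, and Cauchy's integral formula turns this into a strictly monotone equation. The solutions therefore form a single analytic arc. The embeddedness of the gyroid and the Lidinoid is not assumed, but follows.
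\end{abstract}

\maketitle

\section{Introduction}

A minimal surface $M\subset\R^3$ is triply periodic (a TPMS) if it is preserved, with its orientation, by a lattice $\Lambda$ of rank three. Unless $M$ is flat, the compact surface $M/\Lambda$ has genus three or more. We write TPMSg3 when the genus is three.

The first examples, due to Schwarz~\cite{schwarz}, are assembled from pieces bounded by straight lines. Schoen's gyroid~\cite{schoen} and the Lidinoid of Lidin and Larsson~\cite{lidin} have neither straight lines nor mirror planes. They are associate to Schwarz' P and H surfaces, and Gro\ss e-Brauckmann and Wohlgemuth~\cite{gbw} showed that they are embedded.

\medskip

Two deformation families of the gyroid, now called tG and rGL, were found numerically in~\cite{fhl,fh}. Weyhaupt~\cite{wey06,wey08} proved that they exist near the gyroid and the Lidinoid, and Chen~\cite{chen} then obtained the whole families. Chen's method has since been carried over to genus four~\cite{cmssm}, and the gluing construction of Chen and Traizet~\cite{ct} produces TPMSs close to saddle tower limits. We know of no other proof for the whole of tG and rGL.

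The proof in~\cite{chen} works with Jacobi elliptic functions on branched tori. It compares two associate angles along the boundary of a domain of tori, using flat structures, extremal length, and asymptotics at the cusps, and then extracts a curve from an analytic set. A uniqueness result of Weyhaupt places the gyroid and the Lidinoid on this curve, and embeddedness is inherited from~\cite{gbw}.

\medskip

We give a simpler proof of the two main theorems of~\cite{chen}.

\begin{theorem}[tG]\label{thm:tG}
The gyroid lies on a continuous 1-parameter family tG of embedded TPMSg3s such that
\begin{itemize}
\item every member is invariant under an order-4 screw motion with vertical axis and under half-turns about horizontal axes;
\item the family reaches a tD surface at one end and converges to 4-fold saddle towers at the other.
\end{itemize}
\end{theorem}

\begin{theorem}[rGL]\label{thm:rGL}
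The gyroid and the Lidinoid lie on a continuous 1-parameter family rGL of embedded TPMSg3s such that
\begin{itemize}
\item every member is invariant under an order-3 screw motion with vertical axis and under half-turns about horizontal axes;
\item the family reaches an rPD surface at one end and converges to 3-fold saddle towers at the other.
\end{itemize}
\end{theorem}

The order of a screw motion is that of its rotational part. Convergence means smooth convergence of the immersions, suitably scaled and translated, on compact parts of the limit.

\medskip

Here is the idea. We use the Mercator coordinate on the Gauss sphere, and take the position $\alpha$ of one branch value as the parameter. The period problem asks that a quotient of two integrals be real. In the variable $s=\sin^2\alpha$, this quotient is a Cauchy integral
\[
F(s)=\frac1\pi\int_{-\infty}^1\frac{\rho(x)\,dx}{x-s},\qquad\text{where $\rho(x)$ has the sign of $x$.}
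\]
As $s$ moves counterclockwise on an upper half-circle $|s|=r$, it recedes from the positive mass and approaches the negative mass. So $\im F(s)/\im s$ is strictly decreasing, and the solutions form a graph over $r$. Since this graph contains every solution, it contains the gyroid and the Lidinoid. Embeddedness propagates from the Schwarz surface at its end. None of the tools listed above is needed.

Several ingredients are borrowed. The parameterization over the Gauss sphere is classical, and is the one used in~\cite{fhl,fh}. The description of the surfaces by ribbons comes from~\cite{gbw}. The period condition that we impose is that of~\cite{wey08,chen}. Our parameter domain is Chen's in another coordinate, and the plan of determining signs on its boundary is also his. The continuity argument for embeddedness goes back to Meeks~\cite{meeks}. What we add is the Cauchy representation, the monotonicity, and a setting in which the boundary signs are a matter of calculus.

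\medskip

Section~\ref{sec:symmetry} recalls the surfaces named in the theorems. Section~\ref{sec:weierstrass} gives the Weierstrass data, and Section~\ref{sec:period} the period condition. Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:discuss} contains two by-products.

\section{Symmetries}\label{sec:symmetry}

We recall the standard descriptions of the classical surfaces.

\begin{description}[leftmargin=*]
\item[tP, H, rPD and tD] Take a catenoid-like minimal annulus with $n$-fold symmetry that spans two congruent horizontal regular $n$-gons with a common axis, and extend it by half-turns about the edges. Parallel squares give the tP family, parallel triangles the H family, and opposite triangles the rPD family. The conjugates of tP form the tD family, while rPD is closed under conjugation. The tD and rPD surfaces are embedded~\cite{schwarz,meeks}.

\item[Gyroid] The P surface is the tP surface whose Gauss map is branched over the vertices of a cube, and D is its conjugate. The gyroid is the associate surface at angle $\arctan(K'/K)$ from P, that is, at about $38.01^\circ$ from D. Here $K$ and $K'$ are the complete elliptic integrals of modulus $1/2$; see~\cite{schoen,gk}.

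\item[Lidinoid] Number the vertices $v_j$ and $v'_j$ of the two triangles of an H catenoid cyclically, with $v_j$ and $v_j'$ on the same vertical line. Along the associate family the catenoid opens into an infinite ribbon, and its rotational symmetry becomes a screw symmetry. One full turn is then the vertical translation by $v_3-v_0$, the \emph{pitch}. The Lidinoid is the associate of an H surface for which
\begin{equation}\label{eq:lidinoid}
v_1-v_0'=\tfrac12(v_3-v_0),
\end{equation}
so that neighboring ribbons fit together~\cite{lidin,gbw,wey08}; see~\cite[\S4]{chen} for this formulation.

\item[Saddle towers] The symmetric saddle tower with $2m$ wings has Gauss map $\xi^{m-1}$ and height differential $(\xi^m+\xi^{-m})^{-1}d\xi/\xi$; see~\cite{karcher}. The 4-fold tower is Scherk's surface, $m=2$. The 3-fold tower is Karcher's, $m=3$.
\end{description}

\section{Weierstrass parameterization}\label{sec:weierstrass}

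Throughout, $n=4$ for tG and $n=3$ for rGL.

\subsection{Weierstrass data}

For $\im\alpha>0$, put $k=e^{in\alpha}$ and let $\Sigma$ be the compact Riemann surface
\[
w^2=(1-kg^n)(1-kg^{-n}),\qquad g=e^{iu}.
\]
It is a double cover of the $g$-sphere, branched at $u\in\pm\alpha+\frac{2\pi}n\Z$ and, if $n=3$, at $g=0,\infty$. There are eight branch points, so the genus is three. For $\lambda\in\C\setminus\{0\}$ define
\begin{equation}\label{eq:X}
X=\re\int\lambda\Phi,\qquad \Phi=(\phi_1,\phi_2,\phi_3)=(-\sin u,\ \cos u,\ i)\,\frac{du}{w}.
\end{equation}
This is the Weierstrass formula with Gauss map $-g$ and height differential $\lambda\,dg/(gw)$. The latter is holomorphic and vanishes exactly at the zeros and poles of $g$, to the same order. Hence $\Phi$ is holomorphic and nowhere zero, and $X$ is a multivalued minimal immersion of $\Sigma$ with associate angle $\arg\lambda$. A unit normal at $u=x+iy$ is
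\[
N(u)=(\cos x,\ \sin x,\ \sinh y)/\cosh y .
\]

\subsection{Ribbons}

Let $U$ be the $u$-plane slit along the vertical rays that go up from $\alpha+\frac{2\pi}n\Z$ and down from $-\alpha+\frac{2\pi}n\Z$. On this simply connected domain we fix the branch
\begin{equation}\label{eq:w}
w=\sqrt{1-p}\,\sqrt{1-q},\qquad p=e^{in(\alpha+u)},\quad q=e^{in(\alpha-u)},
\end{equation}
with principal square roots. It is even and has period $2\pi/n$. So the \emph{ribbon} $X|_U$ satisfies
\[
X(u+2\pi/n)=SX(u),\qquad X(-u)=TX(u).
\]
Here $S$ is a screw motion with vertical axis, angle $2\pi/n$ and some rise $h\in\R$, and $T$ is a half-turn about a line in the $x_1$-direction. By analytic continuation, the whole surface is invariant under $S$ and under the horizontal half-turns $S^jT$. Since $TST=S^{-1}$, the axes of $S$ and $T$ meet. We take their common point as the origin.

Between two consecutive slits, $X$ has a limit as $\im u\to\pm\infty$, which we call a \emph{vertex}. Let $v$ and $v'$ be the vertices immediately to the right of the slits at $\alpha$ and $-\alpha$. As $w$ has opposite signs on the two banks of a slit,
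\begin{equation}\label{eq:mid}
X(\alpha)=\tfrac12(v+S^{-1}v),\qquad X(-\alpha)=\tfrac12(v'+S^{-1}v').
\end{equation}

\begin{lemma}\label{lem:classical}
Let $\lambda$ be real. For $\re\alpha=\pi/n$, the surface is tP if $n=4$ and H if $n=3$. For $\re\alpha=\pi/2$, it is tP if $n=4$ and rPD if $n=3$.
\end{lemma}

\begin{proof}
Put $x=\re\alpha$. In all these cases $k^2$ is real, so $w^2=(1-k^2e^{-nt})(1-e^{nt})<0$ on the slit $u=\alpha+it$. Thus $du/w$ is real there, and the slit is mapped to a segment in the direction $(-\sin x,\cos x,0)$. Hence $h=0$, and the ribbon closes to an annulus bounded by a horizontal regular $n$-gon and its image under $T$. The edge midpoints $X(\alpha)$ and $X(-\alpha)$ of the two polygons are turned against each other by the angle $2x$.
\end{proof}

\section{Period conditions}\label{sec:period}

We ask that $v$ and $v'$ lie on one vertical line, half a pitch apart:
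\begin{equation}\label{eq:fit}
v-v'=(0,0,nh/2).
\end{equation}
Integrating along straight segments, define two holomorphic functions of $\alpha$ by
\[
A=\int_0^\alpha\frac{\cos u\,du}{w},\qquad
B=\frac12\int_0^\pi\frac{du}w-\int_0^\alpha\frac{du}w .
\]

\begin{lemma}\label{lem:period}
Condition~\eqref{eq:fit} is equivalent to $X(\alpha)-X(-\alpha)=(0,0,nh/2)$, and also to
\begin{equation}\label{eq:AB}
\re(\lambda A)=\im(\lambda B)=0.
\end{equation}
If it holds, then $h\ne0$ and the periods of $X$ form a lattice $\Lambda$ of rank three. This lattice varies continuously along any continuous family of solutions $(\alpha,\lambda)$.
\end{lemma}

\begin{proof}
The linear part of $\frac12(\mathrm{id}+S^{-1})$ is invertible and fixes vertical vectors, so the first equivalence follows from~\eqref{eq:mid}. Since $w$ is even and $X(\pi)-X(-\pi)=(0,0,nh)$, we have
\begin{equation}\label{eq:chord}
X(\alpha)-X(-\alpha)-(0,0,nh/2)=2\big(0,\ \re(\lambda A),\ \im(\lambda B)\big),
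\end{equation}
which gives the second.

Assume~\eqref{eq:fit}. Write $\R^3=\C\times\R$, and let $\nu\in\C$ be the horizontal part of $v$. By~\eqref{eq:mid}, the vertices $S^jv$, $S^jv'$ and the points $S^jX(\pm\alpha)$ differ from one another by elements of
\[
L=\tfrac\nu2\,\Z[e^{2\pi i/n}]\times\tfrac h2\,\Z .
\]
On the $g$-sphere, the slits and the segment $[-\alpha,\alpha]$ form a tree that contains all branch values. Its complement lifts to two discs in $\Sigma$. So every loop in $\Sigma$ is homotopic to a chain of lifted edges of the tree, and every period lies in $L$.

The periods span $\R^3$, for otherwise some linear function of $X$ would be a non-constant harmonic function on $\Sigma$. Hence $\nu\neq0$ and $h\ne0$, and both $L$ and $\Lambda$ are lattices. Along a family of solutions, the period of a cycle has integer, hence constant, coordinates in a continuously varying basis of $L$.
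\end{proof}

\section{Existence proof}\label{sec:proof}

We look for solutions in the half-strip
\[
\Omega=\{\alpha\mid 0<\re\alpha<\pi/2,\ \im\alpha>0\}.
\]
We will see that $A\ne0$ there. Up to a real factor, \eqref{eq:AB} then says that $\lambda=i/A$ and
\begin{equation}\label{eq:period}
\im f(\alpha)=0,\qquad\text{where } f=iB/A .
\end{equation}

\subsection{Boundary values}

The symbols $\lesssim$ and $\gtrsim$ hide positive absolute constants.

\begin{lemma}\label{lem:bounds}
$A$ and $B$ extend continuously to $\overline\Omega\setminus\frac\pi n\Z$, where
\[
\re\frac{A}{\sin\alpha}\ge\frac12,\qquad |B|\lesssim\frac{1+|\alpha|}{|1-k^2|^{1/2}}.
\]
For real $\alpha$, the second bound also holds for $A$.
\end{lemma}

\begin{proof}
In the strip $|\im u|\le\im\alpha$ we have $|p|,|q|\le1$. From $1-k^2=(1-p)+p(1-q)$ we get
\[
|1-k^2|^{1/2}/|w|\le|1-p|^{-1/2}+|1-q|^{-1/2}.
\]
Moreover, $|1-e^{in\zeta}|\gtrsim\min\{1,\operatorname{dist}(\zeta,\frac{2\pi}n\Z)\}$ for $\im\zeta\ge0$. So along the segments of integration, the right side is dominated by a constant plus a bounded number of inverse square root singularities. This gives the upper bounds. It also gives uniform integrability, hence the continuous extension.

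Write $(1-p)^{-1/2}=a+ib$ and $(1-q)^{-1/2}=c+id$, with $a,c>0$. Since $\re\frac1{1-p}\ge\frac12$, we have $a^2\ge\frac12+b^2$, and likewise $c^2\ge\frac12+d^2$. By Cauchy--Schwarz, $\re(1/w)=ac-bd\ge\frac12$. The sine maps the rectangle $[0,\pi/2]\times[0,\im\alpha]$ bijectively onto a quarter of a filled ellipse, which is convex. So we may compute $A$ along the path $\sin u=t\sin\alpha$ in this rectangle, and obtain $A/\sin\alpha=\int_0^1dt/w$.
\end{proof}

\begin{lemma}\label{lem:signs}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item On the left side of $\Omega$, we have $\im f<0$.
\item On the right side, $A>0$ and $f$ is real. Moreover, $f>0$ there for large $\im\alpha$.
\item On the bottom side, away from $\frac\pi n\Z$, we have $\im f\gtrsim|\sin2n\alpha|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $w>0$ on both segments of integration. So $A=i|A|$ and $\im B<0$.

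(b) The reflection $u\mapsto\pi-\bar u$ fixes $\alpha$ and conjugates $w$. Since $2B=\int_\alpha^0du/w+\int_\alpha^\pi du/w$, this gives $\bar B=-B$. It also gives
\[
A-\bar A=\int_0^\pi\frac{\cos u\,du}w=\frac12\int_{-\pi}^{\pi}\frac{e^{iu}du}w=0,
\]
because $w$ has period $2\pi/n$. So $f$ is real, and $A>0$ by Lemma~\ref{lem:bounds}. As $\im\alpha\to\infty$, we have $w\to1$ on $[0,\pi]$, and $w(t\alpha)\to1$ with $|w(t\alpha)|^2\gtrsim1-t$ for $0\le t<1$. By dominated convergence $B/\alpha\to-1$, so eventually $iB>0$.

(c) For $0<\beta<\pi/n$ and $j=0,1$, put
\[
I_j(\beta)=\int_0^\beta\frac{\cos^jt\,dt}{\sqrt{2\cos nt-2\cos n\beta}}
=\frac1n\int_0^{\pi/2}\frac{\cos^jt}{\cos(nt/2)}\,d\varphi,
\qquad \sin\frac{nt}2=\sin\frac{n\beta}2\,\sin\varphi .
\]
The last integrand is at least $1$ and has positive derivative in $t$. So $J=I_0I_1$ satisfies $J\gtrsim1$ and $J'>0$.

Now let $\gamma=|\alpha-\pi/n|$ and $\beta=\pi/n-\gamma$. For real $u$ we have $|w|^2=|2\cos nu-2\cos n\alpha|$. Using $\arg(1-e^{i\theta})=(\theta-\pi)/2$ for $0<\theta<2\pi$ in~\eqref{eq:w}, we find
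\[
\frac{e^{in\alpha/2}}{w}=
\begin{cases}
i/|w|&\text{if } |u|<\beta,\\
\operatorname{sign}(\pi/n-\alpha)/|w|&\text{if } |u-\pi/n|<\gamma.
\end{cases}
\]
Since $\int_0^\pi du/w=n\int_0^{\pi/n}du/w$, we obtain the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
& e^{in\alpha/2}A & e^{in\alpha/2}B\\\hline
\alpha<\pi/n & iI_1(\beta) & i(\frac n2-1)I_0(\beta)+\frac n2I_0(\gamma)\\
\alpha>\pi/n & iI_1(\beta)-2\cos\frac\pi n\,I_1(\gamma) & i(\frac n2-1)I_0(\beta)+(2-\frac n2)I_0(\gamma)
\end{array}
\]
If $\alpha<\pi/n$ or $n=4$, then $\re(B\bar A)=(\frac n2-1)J(\beta)\gtrsim1$. In the remaining case $n=3$ and $\gamma<\pi/6<\beta$, so
\[
2\re(B\bar A)=J(\beta)-J(\gamma)\ge J(\beta)-J(\pi/6)\gtrsim\beta-\pi/6=\pi/2-\alpha .
\]
In all cases $\re(B\bar A)\gtrsim|\cos n\alpha|$. Finally, $\im f=\re(B\bar A)/|A|^2$, and $|A|^{-2}\gtrsim|\sin n\alpha|$ by Lemma~\ref{lem:bounds}.
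\end{proof}

\subsection{The solution curve}

\begin{proposition}\label{prop:curve}
For some $r_0>1$, the set of all solutions of~\eqref{eq:period} in $\Omega$ is a real analytic arc $\alpha(r)$, $0<r<r_0$, with $|\sin\alpha(r)|^2=r$. It tends to $0$ as $r\to0$, and to a point $\alpha(r_0)=\pi/2+iy_0$ with $y_0>0$ as $r\to r_0$.
\end{proposition}

\begin{proof}
The map $s=\sin^2\alpha$ takes $\Omega$ conformally onto the upper half-plane. The left, bottom and right sides go to $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. By Lemma~\ref{lem:signs}(b), the function $F(s)=f(\alpha)$ extends by reflection to $\C\setminus(-\infty,1]$. By Lemma~\ref{lem:bounds}, it has continuous boundary values except at finitely many points $s_j$, near which it is $O(|s-s_j|^{-3/4})$, and it is $O(|s|^{-1/2}\log|s|)$ at infinity. Cauchy's formula therefore gives
\[
F(s)=\frac1\pi\int_{-\infty}^1\frac{\rho(x)\,dx}{x-s},\qquad \rho(x)=\im F(x+i0).
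\]
By Lemma~\ref{lem:signs}, $x\rho(x)>0$ for all but finitely many $x$. Put
\[
Q(s)=\frac1\pi\int_{-\infty}^1\frac{\rho(x)\,dx}{|x-s|^2},
\]
so that $\im F(s)=Q(s)\im s$, and $F'(r)=Q(r)$ for $r>1$. We want the zeros of $Q$ in the upper half-plane. For $s=re^{i\theta}$ with $0<\theta<\pi$,
\begin{equation}\label{eq:monotone}
\frac{\partial Q}{\partial\theta}=-\frac{2r\sin\theta}\pi\int_{-\infty}^1\frac{x\rho(x)\,dx}{|x-s|^4}<0 .
\end{equation}
Also $Q<0$ for $\theta$ near $\pi$, because $\rho(-r)<0$. So the half-circle of radius $r$ carries exactly one zero if $\lim_{\theta\to0}Q>0$, and none otherwise.

For $0<r\le1$ we have $\int_0^1\rho(x)(x-r)^{-2}dx=\infty$ by Lemma~\ref{lem:signs}(c), since $\sin2n\alpha$ has only simple zeros. The limit is then $+\infty$ by monotone convergence. For $r>1$ the limit is $Q(r)$, and
\[
\frac{d}{dr}\big(r^2Q(r)\big)=-\frac{2r}\pi\int_{-\infty}^1\frac{x\rho(x)\,dx}{(r-x)^3}<0 .
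\]
As $r\to1^+$, we have $Q(r)\to+\infty$, again by monotone convergence. On the other hand, $F(r)$ is positive for large $r$ and tends to $0$, so $Q=F'$ is negative somewhere. Hence $Q$ has exactly one zero $r_0$ in $(1,\infty)$, and the limit is positive exactly for $r<r_0$.

The solutions are thus the points $re^{i\theta(r)}$ with $0<r<r_0$. The function $\theta(r)$ is analytic by~\eqref{eq:monotone} and the implicit function theorem. Since $\im F(r_0e^{i\theta})<0$ for $0<\theta\le\pi$, continuity forces $\theta(r)\to0$ as $r\to r_0$.
\end{proof}

For $0<r\le r_0$, let $X_r\colon\Sigma_r\to\R^3/\Lambda_r$ be the immersion~\eqref{eq:X} with $\alpha=\alpha(r)$ and $\lambda=i/A$. By Section~\ref{sec:weierstrass} and Lemma~\ref{lem:period}, this is a continuous family of immersed TPMSg3s with the required symmetries. It is tG for $n=4$ and rGL for $n=3$. The next two propositions complete the proof of Theorems~\ref{thm:tG} and~\ref{thm:rGL}.

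\subsection{Limits and embeddedness}

\begin{proposition}
$X_{r_0}$ is a tD surface if $n=4$ and an rPD surface if $n=3$. As $r\to0$, $X_r$ converges to $n$-fold saddle towers. Every $X_r$ is an embedding.
\end{proposition}

\begin{proof}
At $r_0$, the factor $\lambda$ is imaginary by Lemma~\ref{lem:signs}(b). So $X_{r_0}$ is conjugate to a tP or rPD surface by Lemma~\ref{lem:classical}.

As $\alpha\to0$, we have $\alpha\sqrt{1-t^2}/w(t\alpha)\to i/n$ uniformly for $0\le t<1$. Hence $A\to i\pi/(2n)$, and $\lambda$ tends to the real number $2n/\pi$. Away from the points $g^n=1$, the Weierstrass data converge locally uniformly to those on $w^2=4\sin^2(nu/2)$. This curve consists of two spheres if $n=4$ and of one if $n=3$. Put $m=2$ or $m=3$, respectively. Each sphere has a coordinate $\xi$ with $e^{inu/2}=i\xi^m$, in which $g$ is a unimodular multiple of $\xi^{m-1}$ and
\[
\phi_3=\pm\frac{m-1}{\xi^m+\xi^{-m}}\,\frac{d\xi}\xi .
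\]
These are the data of the $n$-fold saddle tower.

For embeddedness we follow~\cite{meeks}. We first claim that $X_r$ is an embedding whenever its image is an embedded surface. Indeed, $X_r$ is then a covering of its image. The corresponding surface in $\R^3$ is properly embedded, hence two-sided, and it is the image of the connected cover of $\Sigma_r$ with deck group $\Lambda_r$. So points of $\Sigma_r$ with the same image have the same normal $N$. A branch point of $g$ shares its normal with no other point. Thus the covering has one sheet, as claimed.

In particular, $X_{r_0}$ is an embedding. The set of $r$ for which $X_r$ is an embedding is open, since $\Sigma_r$ is compact. It is also closed. In a limit of embeddings, two sheets through a common point cannot cross, so they coincide near that point by the maximum principle. The image is therefore an embedded surface, and the claim applies. Hence the set is all of $(0,r_0]$.
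\end{proof}

\subsection{The gyroid and the Lidinoid}

\begin{proposition}
Both families contain the gyroid, and rGL contains the Lidinoid.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:curve}, it suffices to check that these surfaces satisfy~\eqref{eq:fit} with some $\alpha\in\Omega$. The Lidinoid does so by definition: for $n=3$ and $\re\alpha=\pi/3$, the proof of Lemma~\ref{lem:classical} shows that we may take $v=v_1$ and $v'=v_0'$, and then~\eqref{eq:fit} is~\eqref{eq:lidinoid}.

For the gyroid we use its cubic symmetry. Suppose that the branch values of $N$ are the vertices of a cube. Each rotation $R$ of the cube has two lifts $\sigma$ to $\Sigma$. The forms $\sigma^*\Phi$ and $R\Phi$ vanish nowhere and have the same Gauss map, so $\sigma^*\Phi=\chi R\Phi$ for a constant $\chi$, whose sign depends on the lift. The map $R\mapsto\chi^2$ is a character of the symmetric group on four letters, hence trivial on elements of order 3. So a rotation $R$ of order 3 about $N(\alpha)$ has a lift with
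\begin{equation}\label{eq:cube}
\sigma^*\Phi=R\Phi .
\end{equation}
This lift fixes $\alpha$ and has order 3.

\smallskip
\emph{The case $n=4$.} Take $\alpha=\pi/4+iy$ with $\cosh2y=2$. Then $N(\alpha)=(1,1,1)/\sqrt3$, and $\lambda=1$ gives the P surface. The rotation $R\colon e_1\mapsto e_2\mapsto e_3$ takes the great arc from $N(0)$ to $N(\alpha)$ to the great arc from $N(\pi/2)$ to $N(\alpha)$. By~\eqref{eq:cube},
\[
A=\int_0^\alpha\phi_2=\pm\int_{\pi/2}^\alpha\phi_3=\mp iB .
\]
So $f(\alpha)$ is real, and $\lambda=\pm1/B$. To compute $B$, integrate from $\alpha$ through $\pi/4$ to $\pi/2$ and substitute $t=\sin2u$. As $w^2=16|k|(1-t^2/4)$, we get
\[
8\sqrt{|k|}\,B=\int_0^1\frac{dt}{\sqrt{(1-t^2)(1-t^2/4)}}-i\int_1^2\frac{dt}{\sqrt{(t^2-1)(1-t^2/4)}}=K-iK'.
\]
The associate angle is $\arctan(K'/K)$, so this solution is the gyroid.

\smallskip
\emph{The case $n=3$.} We turn the surface just found. On it, $X(\pm\alpha)=(z,0,\pm h)$ for some real $z$. The three cube edges at $N(\alpha)$ end at $N(\alpha\pm\pi/2)$ and $N(\pi/2-\alpha)$. The increments of $X$ along them are
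\[
(-z,z,h),\qquad(-z,-z,-h),\qquad(-z,z,-h).
\]
Since $R$ permutes these up to sign, $|z|=|h|$. So the last increment is parallel to a diagonal of the cube that misses the corresponding edge.

Make this diagonal vertical. After a rotation about it, and a reflection if necessary, the edge runs from $N(-\alpha)$ to $N(\alpha)$, where now $\alpha=\pi/6+iy$ and $\tanh y=1/3$. The branch values determine the Weierstrass data up to $\lambda$. Hence the gyroid has the form~\eqref{eq:X} with $n=3$ and this $\alpha$, and $X(\alpha)-X(-\alpha)=\ell e_3$ for some real $\ell$.

The slit at $\alpha$ is also a cube edge. Its right bank makes the angle $4\pi/3$ in $U$, hence $2\pi/3$ in $\Sigma$, with the edge towards $-\alpha$. So for one of the two rotations $R$ of order 3 about $N(\alpha)$, the lift $\sigma$ maps that edge onto the right bank. By~\eqref{eq:cube},
\[
v-X(\alpha)=-\ell Re_3 .
\]
The left side has height $h/2$ by~\eqref{eq:mid}. The right side has height $\ell/3$, because $e_3$ and $Re_3$ are two cube vertices adjacent to $N(\alpha)$. Thus $\ell=3h/2$, which is~\eqref{eq:fit} by Lemma~\ref{lem:period}.
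\end{proof}

\begin{remark}
For $n=3$ the arc must cross the line $\re\alpha=\pi/3$, and $h\ne0$ at the crossing. So the argument also reproves the existence of the Lidinoid, an embedded associate of an H surface other than that surface itself.
\end{remark}

\section{Discussion}\label{sec:discuss}

\subsection{Bifurcation}

It is observed in~\cite[\S6.1]{chen}, on numerical grounds, that the surfaces where tG and rGL meet tD and rPD are conjugate to catenoids of maximal height. Our proof explains this. Let $\re\alpha=\pi/2$ and $\lambda=1$. Then $X(\alpha)$ and $X(-\alpha)$ are edge midpoints on opposite sides of the axis. By~\eqref{eq:chord}, $|f|$ is the height of the catenoid divided by the diameter of the incircle of its boundary polygons. In particular $f$ does not vanish on this side, so it is positive. Since $F'=Q$ changes sign only at $r_0$, the surface $X_{r_0}$ is conjugate to the unique tallest of these catenoids.

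\subsection{Uniqueness}

Proposition~\ref{prop:curve} shows that the solution set in $\Omega$ has no singular points and no further components. Our $k^2$ is the elliptic parameter $m$ of~\cite{chen}, and $\alpha=0$ corresponds to the cusp $\tau=-1$ there. Chen conjectures that each vertical line in his $\tau$-domain carries exactly one solution. We have proved the analogous statement for the level curves $|\sin\alpha|^2=r$ with $0<r<r_0$. This does not settle the conjecture as he states it.

\begin{thebibliography}{CMS$^+$25}

\bibitem[Che21]{chen}
H.~Chen.
\newblock Existence of the tetragonal and rhombohedral deformation families of the gyroid.
\newblock {\em Indiana Univ. Math. J.}, 70(4):1543--1576, 2021. arXiv:1901.04006.

\bibitem[CMS$^+$25]{cmssm}
H.~Chen, S.~G. Markande, M.~Saba, G.~E. Schr\"oder-Turk, and E.~A. Matsumoto.
\newblock The chiral gyrating H'-T surface family: construction from the dual qtz--qzd nets and existence proof using a toroidal Weierstrass method.
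\newblock arXiv:2512.18308, 2025.

\bibitem[CT24]{ct}
H.~Chen and M.~Traizet.
\newblock Gluing Karcher--Scherk saddle towers I: triply periodic minimal surfaces.
\newblock {\em J. Reine Angew. Math.}, 808:1--47, 2024.

\bibitem[FH99]{fh}
A.~Fogden and S.~T. Hyde.
\newblock Continuous transformations of cubic minimal surfaces.
\newblock {\em Eur. Phys. J. B}, 7:91--104, 1999.

\bibitem[FHL93]{fhl}
A.~Fogden, M.~Haeberlein, and S.~Lidin.
\newblock Generalizations of the gyroid surface.
\newblock {\em J. Phys. I France}, 3:2371--2385, 1993.

\bibitem[GBW96]{gbw}
K.~Gro\ss e-Brauckmann and M.~Wohlgemuth.
\newblock The gyroid is embedded and has constant mean curvature companions.
\newblock {\em Calc. Var. Partial Differential Equations}, 4:499--523, 1996.

\bibitem[GK00]{gk}
P.~J.~F. Gandy and J.~Klinowski.
\newblock Exact computation of the triply periodic G (`Gyroid') minimal surface.
\newblock {\em Chem. Phys. Lett.}, 321:363--371, 2000.

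\bibitem[Kar88]{karcher}
H.~Karcher.
\newblock Embedded minimal surfaces derived from Scherk's examples.
\newblock {\em Manuscripta Math.}, 62:83--114, 1988.

\bibitem[LL90]{lidin}
S.~Lidin and S.~Larsson.
\newblock Bonnet transformation of infinite periodic minimal surfaces with hexagonal symmetry.
\newblock {\em J. Chem. Soc. Faraday Trans.}, 86(5):769--775, 1990.

\bibitem[Mee90]{meeks}
W.~H. Meeks, III.
\newblock The theory of triply periodic minimal surfaces.
\newblock {\em Indiana Univ. Math. J.}, 39(3):877--936, 1990.

\bibitem[Sch70]{schoen}
A.~H. Schoen.
\newblock Infinite periodic minimal surfaces without self-intersections.
\newblock NASA Technical Note D-5541, 1970.

\bibitem[Sch90]{schwarz}
H.~A. Schwarz.
\newblock {\em Gesammelte Mathematische Abhandlungen}, volume~1.
\newblock Springer, Berlin, 1890.

\bibitem[Wey06]{wey06}
A.~G. Weyhaupt.
\newblock {\em New families of embedded triply periodic minimal surfaces of genus three in Euclidean space}.
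\newblock PhD thesis, Indiana University, 2006.

\bibitem[Wey08]{wey08}
A.~G. Weyhaupt.
\newblock Deformations of the gyroid and Lidinoid minimal surfaces.
\newblock {\em Pacific J. Math.}, 235(1):137--171, 2008.

\end{thebibliography}

\end{document}
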